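\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\wt}{\widetilde}
\newcommand{\Pl}{\mathrm{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Convolution equations on groups of Heisenberg type]{Solvability of radial convolution equations on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Math Subject Classification} 43A80, 43A90, 22E30, 44A35}

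\begin{abstract}
We determine the radial compactly supported distributions $\mu$ on a group of Heisenberg type for which $f\mapsto f*\mu$ maps the space of all smooth functions onto itself. The criterion is a slow decrease condition on the Heisenberg fan, imposed sheet by sheet in every cone around the central frequencies. It also covers polyradial distributions and products, and it contains the Euclidean criterion of Ehrenpreis. In contrast with the Euclidean case, a surjective convolution operator may have no fundamental solution. We also show that averages over balls are surjective, whereas averages over horizontal spheres are not.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Given a compactly supported distribution $\mu$ on a Lie group, when does the equation $f*\mu=g$ have a smooth solution for every smooth $g$? Write $c_\mu$ for the operator $f\mapsto f*\mu$. On $\R^k$ the answer is classical.

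\begin{theorem}[Ehrenpreis \cite{Ehr}]\label{thm:ehr}
For $\mu\in\E'(\R^k)$ the following are equivalent.
\begin{itemize}
\item[(a)] $c_\mu$ is surjective on $\E(\R^k)$.
\item[(b)] $c_\mu$ is surjective on $\D'(\R^k)$.
\item[(c)] $\mu$ has a fundamental solution, that is, $E*\mu=\delta_0$ for some $E\in\D'(\R^k)$.
\item[(d)] There is $A>1$ such that for every $\xi\in\R^k$ with $|\xi|\ge A$, some $\xi'\in\R^k$ satisfies $|\xi'-\xi|\le A\log|\xi|$ and $|\widehat\mu(\xi')|\ge|\xi|^{-A}$.
\end{itemize}
\end{theorem}

Condition (d) is known as slow decrease. It already follows from the existence of a fundamental solution near the origin; see \cite{Hor62} and \cite[Chapter 16]{HorII}. On symmetric spaces of the noncompact type, slow decrease of the spherical transform is sufficient for surjectivity on smooth functions by Christensen, Gonzalez and Kakehi \cite{CGK}, and necessary by Gonzalez, Wang and Kakehi \cite{GWK}. In rank one this gives the surjectivity of spherical means \cite{CGK}.

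On the Heisenberg group, solvability has been studied mainly for differential operators. Fundamental solutions for classes of polynomials in the sub-Laplacian and the central derivative are constructed in \cite{BDR,Gor}. M\"uller and Ricci \cite{MR} found that Diophantine conditions govern the local solvability of second order operators. Work on more general radial kernels concerns the homogeneous equation $f*\mu=0$; see \cite{VV,NSY}. To our knowledge, no counterpart of the equivalence of (a) and (d) has been available for radial kernels on a non-abelian nilpotent group.

The proof for symmetric spaces rests on a Paley--Wiener theorem that identifies spherical transforms with Euclidean Fourier transforms. Astengo, Di Blasio and Ricci \cite{ADR} showed that the Heisenberg group behaves differently. The spherical transform of a test function is entire, but it can be unbounded at real points outside the spectrum.

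We solve the problem on the following class of groups. Let $\fv=\fv_1\oplus\dots\oplus\fv_r$ be an orthogonal sum of Euclidean spaces, and let $[\cdot,\cdot]:\fv\times\fv\to\R^k$ be bilinear and skew. Let $N=\fv\times\R^k$, with the product
\[
(x,t)(x',t')=(x+x',\,t+t'+\tfrac12[x,x']).
\]
Define $J_\lambda$ by $\langle J_\lambda x,x'\rangle=\lambda\cdot[x,x']$. We say that $N$ is of \emph{block Heisenberg type} if every $J_\lambda$ preserves every $\fv_l$ and
\[
J_\lambda^2=-q_l(\lambda)I\quad\text{on }\fv_l,
\]
where $q_l$ is a nonzero quadratic form. We put $b_l=\sqrt{q_l}$ and $\dim\fv_l=2n_l$, and we normalize so that $b_l(\lambda)\le|\lambda|$. A distribution is \emph{radial} if it is invariant under $O(\fv_1)\times\dots\times O(\fv_r)$. The case $r=0$ is $\R^k$. The case $r=1$, $b_1(\lambda)=|\lambda|$ gives the groups of Heisenberg type. The class also contains their products, and the Heisenberg group with polyradial distributions.

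The spherical transform $\wt\mu$, recalled in Section \ref{sec:prelim}, is a function of $\sigma=(\lambda,\rho)$ on the \emph{fan} $\Sigma=\bigcup_{j\in\N^r}\Sigma_j$. The \emph{sheets} of the fan are
\[
\Sigma_j=\bigl\{(\lambda,\rho)\in\R^k\times(0,\infty)^r:\ \rho_l^2=(2j_l+n_l)\,b_l(\lambda)\text{ for all }l\bigr\}.
\]

\begin{definition}\label{def:sd}
We say that $\wt\mu$ is \emph{slowly decreasing on the fan} if for every $C>0$ there is $A\ge3$ with the following property. For every $j$ and every $\sigma=(\lambda,\rho)\in\Sigma_j$ with $|\sigma|\ge A$, there are $j'$ and $\sigma'\in\Sigma_{j'}$ such that
\[
|\sigma'-\sigma|\le A\log|\sigma|,\qquad |\wt\mu(\sigma')|\ge|\sigma|^{-A},
\]
and $j_l'=j_l$ for each index $l$ that satisfies
\begin{equation}\label{eq:frozen}
\rho_l\le C\,b_l(\lambda)\quad\text{and}\quad b_l(\lambda)\ge A\log|\sigma|.
\end{equation}
\end{definition}

On a group of Heisenberg type, the first inequality in \eqref{eq:frozen} implies the second for large $|\sigma|$. The last requirement then says that \emph{$\sigma'$ lies on the same sheet as $\sigma$ whenever $\rho\le C|\lambda|$}. We can now state the main theorem.

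\begin{theorem}\label{thm:main}
Let $N$ be of block Heisenberg type and let $\mu\in\E'(N)$ be radial. The following are equivalent.
\begin{itemize}
\item[(a)] $c_\mu$ maps $\E(N)$ onto $\E(N)$.
\item[(b)] For every $g\in\D(N)$ and every bounded open set $U\subset N$, there is $f\in\D'(N)$ with $f*\mu=g$ in $U$.
\item[(c)] $\wt\mu$ is slowly decreasing on the fan.
\end{itemize}
\end{theorem}

No symmetry is assumed for $f$ or $g$. The cones have a geometric meaning. On a group of Heisenberg type, a sub-Riemannian geodesic with momenta $(\lambda,\rho)$ projects to a circle of radius $\rho/|\lambda|$ in $\fv$. Test functions can separate neighbouring sheets once their supports are large enough to contain such circles. Since the radii are unbounded, the other Euclidean equivalences break down.

\begin{theorem}\label{thm:fund}
Let $N$ be a group of Heisenberg type.
\begin{itemize}
\item[(i)] There is a radial $\mu\in\E'(N)$ such that $c_\mu$ is surjective on $\E(N)$, but $\mu$ has no fundamental solution. In particular, $c_\mu$ is not surjective on $\D'(N)$.
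\item[(ii)] For every bounded open set $U$ there is a radial $\mu\in\E'(N)$ such that $E*\mu=\delta_0$ in $U$ for some $E\in\D'(N)$, but $c_\mu$ is not surjective on $\E(N)$.
\end{itemize}
\end{theorem}

Mean value operators also behave differently from those on rank one symmetric spaces. Let
\[
B_R=\{(x,t):\ |x|\le R,\ |t|\le R^2\}.
\]
We have $B_RB_S\subset B_{R+S}$, so these sets are the balls of a left-invariant distance.

\begin{theorem}\label{thm:mean}
Let $N$ be a group of Heisenberg type and let $\tau>0$. Convolution with the uniform measure on the horizontal ball $\{|x|\le\tau,\ t=0\}$, or on $B_\tau$, is surjective on $\E(N)$. Convolution with the uniform measure on the horizontal sphere $\{|x|=\tau,\ t=0\}$ is not.
\end{theorem}

We do not characterize surjectivity on $\D'(N)$. By Theorem \ref{thm:fund}, it requires a strictly stronger condition.

Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:PW} gives estimates for spherical functions, a support theorem, and a construction of test functions with prescribed transform near a point of the fan. The two directions of Theorem \ref{thm:main} are proved in Sections \ref{sec:suff} and \ref{sec:nec}; the latter ends with the resulting criterion for differential operators. Theorems \ref{thm:fund} and \ref{thm:mean} are proved in Sections \ref{sec:fund} and \ref{sec:mean}.

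As usual, $\E$ and $\D$ denote smooth functions and test functions, $\E'$ and $\D'$ are their duals, and $\D(B_R)$ consists of the test functions supported in $B_R$. We write $\N=\{0,1,\dots\}$ and $\sinc z=(\sin z)/z$. The letter $c$ denotes positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

Lebesgue measure is a Haar measure on $N$, and $(f*\mu)(g)=\int f(gh^{-1})\,d\mu(h)$. Let $L_l$ be minus the sum of the squares of the left-invariant vector fields given by an orthonormal basis of $\fv_l$. The operator
\[
D=1+L_1+\dots+L_r-\Delta_t
\]
is left-invariant, formally symmetric and elliptic.

\subsection{Spherical functions}
For $\sigma=(\lambda,\rho)\in\C^k\times\C^r$, let $\psi_l$ be the smooth even solution of
\begin{equation}\label{eq:ode}
\psi''+\frac{2n_l-1}{y}\,\psi'+\Bigl(\rho_l^2-\frac{q_l(\lambda)y^2}{4}\Bigr)\psi=0,\qquad\psi(0)=1.
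\end{equation}
Here $q_l$ is extended to $\C^k$ as a polynomial. Put
\[
\varphi_\sigma(x,t)=e^{i\lambda\cdot t}\prod_l\psi_l(|x_l|).
\]
This function is entire in $(\sigma,x,t)$, see \cite[Section 3]{ADR}, and even in each $\rho_l$. It satisfies $L_l\varphi_\sigma=\rho_l^2\varphi_\sigma$.

Let $d_n(j)=\binom{j+n-1}{j}$, and define the normalized Laguerre functions $\ell_j^n$ by
\begin{equation}\label{eq:gen}
\sum_{j\ge0}d_n(j)\,\ell^n_j(u)\,\zeta^j=(1-\zeta)^{-n}\exp\Bigl(-\frac u2\,\frac{1+\zeta}{1-\zeta}\Bigr),\qquad|\zeta|<1,\ u\in\C.
\end{equation}
Thus $\ell_j^n(u)=e^{-u/2}{}_1F_1(-j;n;u)$. For $\beta\in\C$ we have
\begin{equation}\label{eq:lag}
\psi_l(y)=\ell_j^{n_l}(\beta y^2/2)\quad\text{if } q_l(\lambda)=\beta^2\text{ and }\rho_l^2=(2j+n_l)\beta .
\end{equation}

\subsection{Fourier analysis}
For any $u\in\E'(N)$, radial or not, put $\wt u(\sigma)=u(\varphi_\sigma)$. This is an entire function, and $(Du)^\sim=(1+\sigma\cdot\sigma)\wt u$. Let $\Pl$ be the measure on $\Sigma$ that is given on $\Sigma_j$ by
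\[
d\Pl=(2\pi)^{-k}\prod_l d_{n_l}(j_l)\Bigl(\frac{b_l(\lambda)}{2\pi}\Bigr)^{n_l}d\lambda .
\]
The $\Pl$-measure of $\{|\sigma|\le T\}$ grows polynomially in $T$.

We use the following standard facts. After a Fourier transform in $t$, they reduce to the Laguerre calculus for twisted convolution on each $\fv_l$; see \cite{HR,DR,Th}.
\begin{itemize}
\item[(i)] For $\sigma\in\Sigma$ the function $\varphi_\sigma$ is positive definite. In particular $|\varphi_\sigma|\le1$.
\item[(ii)] The radial elements of $\E'(N)$ form a commutative convolution algebra. If $u\in\E'(N)$ is arbitrary and $\mu\in\E'(N)$ is radial, then on $\Sigma$
\begin{equation}\label{eq:mult}
(u*\mu)^\sim=\wt u\,\wt\mu .
\end{equation}
\item[(iii)] For $u\in\D(N)$ we have $u(0)=\int_\Sigma\wt u\,d\Pl$. If $u$ is radial, then $\|u\|_2^2=\int_\Sigma|\wt u|^2\,d\Pl$.
\item[(iv)] A bounded Borel function $F(\sqrt{L_1},\dots,\sqrt{L_r})$ is right convolution with a radial distribution, and it multiplies spherical transforms by $F(\rho)$.
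\end{itemize}

Identity \eqref{eq:mult} holds on all of $\C^{k+r}$, because an entire function $F$ that vanishes on $\Sigma$ is zero. Indeed, fix a real $\lambda$ with all $b_l(\lambda)>0$. Every point of $\{0\}\times[0,\infty)^r$ is a limit of points $(s,\rho)$ with $s>0$ and $(s\lambda,\rho)\in\Sigma$. Hence the Taylor series of $F(s\lambda,\rho)$ in $s$ has no first nonzero coefficient.

Ellipticity of $D$ has three consequences. First, every $\mu\in\E'(N)$ can be written as
\begin{equation}\label{eq:param}
\mu=D^m\mu_1+\mu_2,
\end{equation}
where $\mu_1,\mu_2\in L^1$ are supported in a given neighbourhood of $\supp\mu$. Second, by (i), every norm $\|\varphi_\sigma\|_{C^s(B_R)}$ is polynomially bounded on $\Sigma$, and so is $\wt\mu$. Third, by (iii), for all $R$ and $s$ there are $c$ and $M$ with
\begin{equation}\label{eq:sob}
\|u\|_{C^s}\le c\,\sup_{\Sigma}\,(1+|\sigma|)^M|\wt u(\sigma)|\qquad\text{for radial }u\in\D(B_R).
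\end{equation}

Let $\check\mu$ be the image of $\mu$ under inversion. Its transform is $\wt\mu(-\lambda,\rho)$, so Definition \ref{def:sd} does not distinguish $\mu$ from $\check\mu$. \emph{We may therefore study the equation $f*\check\mu=g$, whose transposed operator is $u\mapsto u*\mu$.}

\section{Paley--Wiener type results}\label{sec:PW}

\subsection{Estimates for spherical functions}
In this subsection we fix a block and omit the index $l$. If $\lambda_0$ is real, $b_0=b(\lambda_0)$, and $\lambda\in\C^k$ satisfies $|\lambda-\lambda_0|\le\delta$, then
\begin{equation}\label{eq:q}
|q(\lambda)-b_0^2|\le2b_0\delta+\delta^2 .
\end{equation}
In particular, the principal roots of $q(\lambda)$ are holomorphic near $\{|\lambda-\lambda_0|\le b_0/4\}$ when $b_0>0$.

\begin{lemma}\label{lem:est}
For $R\ge1$ there is $c$ such that the following hold for $0\le y\le R$.
\begin{itemize}
\item[(i)] For all complex $(\lambda,\rho)$, we have $|\psi(y)|\le\exp\bigl(c(1+|\rho|+|q(\lambda)|^{1/2})\bigr)$.
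\end{itemize}
Now let $b_0=b(\lambda_0)>0$, $\rho_0=((2j+n)b_0)^{1/2}$ and $|\lambda-\lambda_0|\le\delta$.
\begin{itemize}
\item[(ii)] If $|\rho-\rho_0|\le\delta$, and either $\rho_0\ge Rb_0$ or $b_0\le4\delta$, then $|\psi(y)|\le e^{c(1+\delta)}$.
\item[(iii)] If $\rho^2=(2j+n)q(\lambda)^{1/2}$, $\rho_0\le Rb_0$ and $b_0\ge4\delta$, then $|\psi(y)|\le e^{c\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=\rho^2-q(\lambda)y^2/4$, and let $V_0$ be smooth, positive and nonincreasing on $[0,R]$. By \eqref{eq:ode}, the function $E=|\psi'|^2+V_0|\psi|^2$ satisfies $E'\le|V-V_0|V_0^{-1/2}E$. Hence
\[
|\psi(y)|^2\le\frac{V_0(0)}{V_0(y)}\exp\int_0^R|V-V_0|\,V_0^{-1/2}.
\]
The constant $V_0=(1+|\rho|+R|q(\lambda)|^{1/2})^2$ gives (i).

Consider (ii). If $\rho_0\le4R\delta$, then $b_0\le4\delta$ under either hypothesis, and the claim follows from (i) and \eqref{eq:q}. Otherwise $\rho_0\ge Rb_0$ and $\rho_0\ge\delta$. Take $V_0=\rho_0^2-b_0^2y^2/4$, which is at least $3\rho_0^2/4$. Then $|V-V_0|\le c\rho_0\delta$ by \eqref{eq:q}, and the claim follows again.

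In (iii) we have $\psi(y)=f(s)$, where $f(s)=\ell_j^n(s^2y^2/2)$ and $s=q(\lambda)^{1/4}$. On $\R$ the entire function $f$ is positive definite, being the restriction of a bounded spherical function to a one-parameter subgroup. It is therefore the Fourier--Laplace transform of a positive measure, and $|f(s)|\le f(i\operatorname{Im}s)$. With $u=(\operatorname{Im}s)^2y^2/2$ this gives
\[
|\psi(y)|\le\ell_j^n(-u)\le e^{u/2}\sum_{p\ge0}\frac{(ju)^p}{(p!)^2}\le e^{u/2+2\sqrt{ju}}.
\]
By \eqref{eq:q}, $u\le c\delta^2/b_0\le c\delta$. Moreover $j\le\rho_0^2/b_0\le R^2b_0$, so $ju\le c\delta^2$.
\end{proof}

We shall divide by means of the following lemma, due to H\"ormander \cite{Hor62}.

\begin{lemma}\label{lem:div}
Let $G$ and $H$ be holomorphic near the closed ball $U$ of centre $z_0$ and radius $3\delta$. If $|z_1-z_0|\le\delta$ and $G(z_1)\ne0$, then
\[
|H(z_0)|\le|G(z_1)|^{-2}\,\sup_U|G|\,\sup_U|GH| .
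\]
\end{lemma}

\begin{proof}
Restrict to a complex line through $z_0$ and $z_1$, and put $K=\sup_U|G|$. The Poisson kernel of the resulting disc at $z_1$ is at least $1/2$. So the mean of $\log(K/|G|)$ on the boundary circle is at most $2\log(K/|G(z_1)|)$. Now apply the submean inequality to $\log|H|=\log|GH|-\log|G|$.
\end{proof}

\subsection{A support theorem}

\begin{proposition}\label{prop:supp}
Let $\mu\in\E'(N)$ be radial with $\wt\mu\not\equiv0$. For every $R$ there is $R'$ such that
\[
u\in\E'(N),\quad\supp(u*\mu)\subset B_R\quad\Longrightarrow\quad\supp u\subset B_{R'} .
\]
\end{proposition}

\begin{proof}
After mollifying on the left and increasing $R$ by $1$, we may assume $u\in\D(N)$. For $w\in\D(N)$ and $y\in(0,\infty)^r$, let $\A w(y,t)$ be the mean of $w(\cdot,t)$ over the product of the spheres $|x_l|=y_l$.

\emph{Step 1.} We find $R'$ such that, if $w\in\D(N)$ and $\supp(w*\mu)\subset B_R$, then $\A w$ vanishes on
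\[
\Omega=\{(y,t):\ |y|>R'\text{ or }|t|>R'^2\}.
\]
In this step $a,a',a''$ depend only on $R$ and $\mu$.

By Lemma \ref{lem:est}(i), \eqref{eq:mult} and \eqref{eq:param}, the exponential types of $\wt\mu$ and $\wt w\wt\mu$ are bounded independently of $w$. Apply Lemma \ref{lem:div} with a fixed point $z_1$ where $\wt\mu\ne0$. We obtain $|\wt w(\sigma)|\le c_we^{a|\sigma|}$ on $\C^{k+r}$.

Consider the entire function
\[
G(\lambda,z)=\int_Nw(x,t)\exp\Bigl(i\lambda\cdot t-\frac14\sum_lz_l|x_l|^2\Bigr)\,dx\,dt .
\]
Fix a real $\lambda_0$ with all $b_l(\lambda_0)>0$, and a small ball $U\subset\C^{k+r}$ centred at $(\lambda_0,(b_l(\lambda_0))_l)$. On $U$ put $\beta_l=q_l(\lambda)^{1/2}$ and $\zeta_l=(z_l-\beta_l)/(z_l+\beta_l)$. We may assume that $|\zeta_l|\le1/2$. For $(\lambda,z)\in U$ and $s\in\C$, formulas \eqref{eq:gen} and \eqref{eq:lag} give
\[
G(s\lambda,sz)=\sum_{j\in\N^r}\wt w(s\lambda,\rho^{(j)})\prod_l(1-\zeta_l)^{n_l}d_{n_l}(j_l)\,\zeta_l^{j_l},
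\]
where $(\rho_l^{(j)})^2=(2j_l+n_l)s\beta_l$. We have $a|\rho_l^{(j)}|\le(2j_l+n_l)/8+2a^2|s\beta_l|$ and $e^{1/4}<2$. It follows that $|G(s\lambda,sz)|\le c_we^{a'|s|}$.

By Cauchy's inequalities, the homogeneous part of $G$ of degree $p$ is bounded by $c_w(ea'/p)^p$ on $U$. A polynomial of degree $p$ that is bounded by $1$ on $U$ is bounded by $c^p$ on the unit ball, where $c$ depends only on $U$. Summing over $p$, we see that $G$ has exponential type at most $a''$.

Now $G$ is the Fourier--Laplace transform of the image of $w\,dx\,dt$ under the map $(x,t)\mapsto(t,(|x_l|^2/4)_l)$. By the Euclidean Paley--Wiener theorem, this measure is supported in the ball of radius $a''$. This completes Step 1.

\emph{Step 2.} We adapt Helgason's device of multiplying by coordinate functions \cite[Chapter I, Lemma 2.7]{Hel}; see \cite{NT} for a support theorem for twisted spherical means. Let $\mathcal M$ be the space of all $w\in\D(N)$ such that $\A(Yw)=0$ on $\Omega$ for every right-invariant differential operator $Y$. Since $(Yu)*\mu=Y(u*\mu)$, Step 1 shows that $u\in\mathcal M$.

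Let $w\in\mathcal M$ and $e\in\fv_l$. Write $J_1,\dots,J_k$ for the maps $J_\lambda$ attached to the standard basis of $\R^k$. The right-invariant vector field defined by $e$ is
\[
Y_e=\partial_e+\frac12\sum_p\langle J_pe,x\rangle\,\partial_{t_p}.
\]
Put $W_e=y_l^{2n_l-2}\A(\langle e,x\rangle w)$ and $s=y_l^2/4$. The divergence theorem in $\fv_l$ gives $y_l^{2n_l-1}\A(\partial_ew)=\partial_{y_l}W_e$. So the equation $\A(Y_ew)=0$ reads
\[
\partial_sW_e+\sum_p\partial_{t_p}W_{J_pe}=0\quad\text{on }\Omega .
\]
Applying this twice and using $J_\lambda^2=-q_l(\lambda)$, we get $(\partial_s^2+q_l(\partial_t))W_e=0$ on $\Omega$.

This equation is elliptic in $s$ and the component of $t$ orthogonal to $\ker q_l$. Hence $W_e$ is real analytic in $s$ on $\Omega$. The set $\Omega$ is stable under increasing $s$, and $W_e$ vanishes for large $s$. Therefore $\A(\langle e,x\rangle w)=0$ on $\Omega$.

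The space $\mathcal M$ is stable under right-invariant operators. The commutator of such an operator with $\langle e,x\rangle$ is again right-invariant. It follows that $\langle e,x\rangle w\in\mathcal M$. By induction, $\A(P(x)u)=0$ on $\Omega$ for every polynomial $P$. Polynomials are dense on a product of spheres, so $\supp u\subset B_{R'}$.
\end{proof}

\subsection{Test functions with prescribed transform}
For $\epsilon\in\{\pm1\}^r$ write $\epsilon\sigma=(\lambda,(\epsilon_l\rho_l)_l)$. A function on $\R^{k+r}$ has \emph{bandwidth} $a$ if it is the Fourier transform of a distribution supported in the closed ball of radius $a$.

Fix an even nonnegative test function of integral $1$ in the unit ball of $\R^{k+r}$, and let $\gamma$ be its Fourier transform. For real $\eta$ we have $|\gamma(\eta)|\le1$ and $\gamma(\eta)\ge1-|\eta|^2/2$. For complex $\eta$ we have $|\gamma(\eta)|\le e^{|\eta|}$.

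The next lemma is the finite propagation argument of \cite{CGT}.

\begin{lemma}\label{lem:transfer}
For every $a$ there is $R$ with the following property. If $G$ has bandwidth $a$, there is a radial distribution $u$ supported in $B_R$ such that $\wt u(\sigma)=\sum_\epsilon G(\epsilon\sigma)$ on $\Sigma$. If $G$ is a Schwartz function, then $u$ is smooth.
\end{lemma}

\begin{proof}
Let $\kappa_s$ be the convolution kernel of $\prod_l\cos(s_l\sqrt{L_l})$. The wave equation of a sub-Laplacian propagates with unit speed in the Carnot--Carath\'eodory distance \cite{Mel}. Applying this on the subgroup generated by each $\fv_l$, we get $\supp\kappa_s\subset B_{|s_1|+\dots+|s_r|}$.

If $G(\sigma)=\int g(t,s)e^{i(\lambda\cdot t+\rho\cdot s)}\,dt\,ds$ with a test function $g$, take
\[
u=2^r\int g(t,s)\,\delta_{(0,t)}*\kappa_s\,dt\,ds .
\]
It has the stated transform. By the Plancherel formula $D^mu\in L^2$ for all $m$, so $u$ is smooth.

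For general $G$, apply this to $G(\sigma)\gamma(\sigma/p)$ and let $p\to\infty$. The resulting functions have a common compact support. They converge in $\D'(N)$, by the Plancherel formula and dominated convergence.
\end{proof}

Let $\sigma_\nu\in\Sigma$ with $|\sigma_\nu|\to\infty$. We call a sequence of functions $e_\nu$ \emph{negligible} if, for every $M$,
\[
|\sigma_\nu|^M\sup_\sigma\,(1+|\sigma|)^M|e_\nu(\sigma)|\longrightarrow0 .
\]

\begin{lemma}\label{lem:local}
For every $a\ge1$ there is $R$ with the following property. Let $\Lambda_\nu/\log|\sigma_\nu|\to\infty$, and let $U_\nu$ be the closed complex ball of centre $\sigma_\nu$ and radius $\Lambda_\nu$. Let $S_\nu$ be holomorphic near $U_\nu$, with $|S_\nu|\le e^{a\Lambda_\nu}$ on $U_\nu$. Then for large $\nu$ there are radial $u_\nu\in\D(B_R)$ and functions $h_\nu:\R^{k+r}\to[0,1]$ such that:
\begin{itemize}
\item[(i)] $h_\nu=1$ where $|\sigma-\sigma_\nu|\le\Lambda_\nu/32$, and $h_\nu=0$ outside $U_\nu$;
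\item[(ii)] $\wt u_\nu(\sigma)-\sum_\epsilon(S_\nu h_\nu)(\epsilon\sigma)$ is negligible on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Omit $\nu$, and put $\eta=\sigma-\sigma_\nu$ and $p=\lceil a\Lambda\rceil$. Let $P$ be the Taylor polynomial of $S$ of degree $p$ at $\sigma_\nu$. Cauchy's inequalities give
\[
|S-P|\le e^{-p}\quad\text{for }|\eta|\le\Lambda/8,\qquad|P|\le e^p(1+|\eta|/\Lambda)^p\quad\text{for all }\eta .
\]

Choose $T$ so that $|\gamma(T\xi)|\le e^{-1}(1+2|\xi|)^{-1}$ for real $\xi$ with $|\xi|\ge1/32$. Let $K$ be the probability density proportional to $\gamma(T\eta/\Lambda)^{2p}$. It has bandwidth $4aT$. The normalizing factor is bounded, since $\gamma(T\eta/\Lambda)^{2p}\ge1/2$ for $|\eta|\le1$ and large $\Lambda$.

Let $H$ be the convolution of $K$ with the indicator function of $\{|\eta|\le\Lambda/16\}$. Then $0\le H\le1$ and
\begin{align*}
1-H&\le c\Lambda^{k+r}e^{-2p}&&\text{for }|\eta|\le\Lambda/32,\\
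H&\le c\Lambda^{k+r}e^{-2p}(1+|\eta|/\Lambda)^{-2p}&&\text{for }|\eta|\ge\Lambda/8 .
\end{align*}
Put $h=1$ in the first region, $h=0$ in the second, and $h=H$ in between.

The difference $PH-Sh$ is at most $c\Lambda^{k+r}e^{-p}$ for $|\eta|\le\Lambda/8$. Elsewhere it is at most $c\Lambda^{k+r}e^{-p}(1+|\eta|/\Lambda)^{-p}$. Hence it is negligible on $\R^{k+r}$. Apply Lemma \ref{lem:transfer} to the Schwartz function $PH$, which has bandwidth $4aT$.
\end{proof}

\section{Slow decrease implies surjectivity}\label{sec:suff}

In this section we prove that (c) implies (a) in Theorem \ref{thm:main}. The main step is an a priori estimate. We record the value of $C$ that it uses, since this matters in Section \ref{sec:fund}.

\begin{proposition}\label{prop:apriori}
Let $\mu$ be radial and supported in $B_{R_0}$, and let $R>0$. Suppose that the condition of Definition \ref{def:sd} holds for $C=R+R_0+1$. Then there are $c$ and $m$ such that
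\begin{equation}\label{eq:apriori}
|u(0)|\le c\,\|D^m(u*\mu)\|_1\qquad\text{for all }u\in\D(B_R).
\end{equation}
\end{proposition}

\begin{proof}
Put $v=D^m(u*\mu)\in\D(B_C)$ and $H=(1+\sigma\cdot\sigma)^m\wt u$, so that $H\wt\mu=\wt v$. We claim that
\begin{equation}\label{eq:claim}
|H(\sigma)|\le c\,(1+|\sigma|)^M\|v\|_1,\qquad\sigma\in\Sigma,
\end{equation}
with $c$ and $M$ independent of $u$ and $m$. For large $m$, the inversion formula then gives \eqref{eq:apriori}.

For $\sigma$ in a bounded set, \eqref{eq:claim} follows from Lemma \ref{lem:div} with a fixed point $z_1$ where $\wt\mu\neq0$. So let $\sigma\in\Sigma_j$ with $|\sigma|\ge A$. Put $\delta=A\log|\sigma|$, and let $\sigma'$ be given by Definition \ref{def:sd}. Let $\mathcal F$ be the set of indices $l$ for which $\rho_l\le Cb_l(\lambda)$ and $b_l(\lambda)\ge12\delta$. These indices satisfy \eqref{eq:frozen}.

Consider complex points $\sigma''=(\lambda'',\rho'')$ with
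\[
(\rho''_l)^2=(2j_l+n_l)\,q_l(\lambda'')^{1/2}\quad\text{for }l\in\mathcal F,
\]
and use $z=(\lambda'',(\rho''_l)_{l\notin\mathcal F})$ as coordinates. Both $\sigma$ and $\sigma'$ are of this form. Their coordinates $z_0$ and $z_1$ satisfy $|z_1-z_0|\le\delta$.

The function $\varphi_{\sigma''}$ is holomorphic in $z$ near the ball $|z-z_0|\le3\delta$. Apply Lemma \ref{lem:est} with $C$ and $3\delta$ in place of $R$ and $\delta$, using (iii) for $l\in\mathcal F$ and (ii) for $l\notin\mathcal F$. On this ball we obtain
\[
\sup_{B_C}|\varphi_{\sigma''}|\le e^{c(1+\delta)}\le|\sigma|^{M_1}.
\]
Hence $|\wt v|\le|\sigma|^{M_1}\|v\|_1$ there. By \eqref{eq:param}, also $|\wt\mu|\le|\sigma|^{M_2}$ there. Since $|\wt\mu(\sigma')|\ge|\sigma|^{-A}$, Lemma \ref{lem:div} gives \eqref{eq:claim} with $M=M_1+M_2+2A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (c)$\Rightarrow$(a)]
A continuous linear map between Fr\'echet spaces is surjective if and only if preimages of bounded sets under its transpose are bounded \cite[Theorem 26.1]{MV}. Let $\mathcal B\subset\E'(N)$ be bounded, and consider all $u\in\E'(N)$ with $u*\mu\in\mathcal B$.

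The elements of $\mathcal B$ have a common compact support. By Proposition \ref{prop:supp}, so do these $u$. For $\chi\in\D(N)$, apply \eqref{eq:apriori} to $\check\chi*u$:
\[
|u(\chi)|=|(\check\chi*u)(0)|\le c\,\|D^m(\check\chi*(u*\mu))\|_1 .
\]
The right-hand side is bounded in terms of $\chi$ and $\mathcal B$. Thus the distributions $u$ form a weakly bounded, and hence bounded, subset of $\E'(N)$.
\end{proof}

\section{Surjectivity implies slow decrease}\label{sec:nec}

Clearly (a) implies (b) in Theorem \ref{thm:main}. To deduce (c), we first turn (b) into an inequality on the fan, by H\"ormander's argument with separately continuous bilinear forms \cite{Hor62}.

\begin{lemma}\label{lem:ineq}
Suppose that (b) holds for $\check\mu$. For every $R$ there are $c$ and $M$ such that
\begin{equation}\label{eq:ineq}
|\wt u(\sigma_0)|\le c\,(1+|\sigma_0|)^M\sup_{\sigma\in\Sigma}\,(1+|\sigma|)^M|\wt u(\sigma)\wt\mu(\sigma)|
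\end{equation}
for all radial $u\in\D(B_R)$ and all $\sigma_0\in\Sigma$.
\end{lemma}

\begin{proof}
Consider the form $(g,u)\mapsto\int gu$ on $\D(B_{R+1})\times\D(B_R)$. Give the first factor its Fr\'echet topology, and the second the seminorms $\|u*\mu\|_{C^s}$. If $f*\check\mu=g$ near $B_R$, then $\int gu=f(u*\mu)$. So the second factor is metrizable and the form is separately continuous. By the Banach--Steinhaus theorem it is continuous. Thus, for some $s$,
\[
\Bigl|\int gu\Bigr|\le c\,\|g\|_{C^s}\|u*\mu\|_{C^s}.
\]
Take $g=\chi\varphi_{\sigma_0}$, where $\chi\in\D(B_{R+1})$ equals $1$ on $B_R$, and apply \eqref{eq:sob} to $u*\mu$.
\end{proof}

To separate the sheets we use the functions
\[
I_l(\sigma)=\frac12\Bigl(\frac{\rho_l^2}{q_l(\lambda)^{1/2}}-n_l\Bigr),
\]
which equal $j_l$ on $\Sigma_j$. Suppose that $\sigma_0\in\Sigma_j$ satisfies $\rho_{0,l}\le Cb_0$, where $b_0=b_l(\lambda_0)$. On the complex ball $|\sigma-\sigma_0|\le b_0/4$ we have
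\[
|\rho_l|\le(C+1)b_0,\qquad|q_l|\ge\tfrac7{16}b_0^2,\qquad|\nabla q_l|\le3b_0 .
\]
Therefore
\begin{equation}\label{eq:lip}
|I_l(\sigma)-j_l|\le a_0\,|\sigma-\sigma_0|\qquad\text{for }|\sigma-\sigma_0|\le b_0/4,
\end{equation}
where $a_0$ depends only on $C$.

\begin{proof}[Proof of Theorem \ref{thm:main}, (b)$\Rightarrow$(c)]
Suppose that Definition \ref{def:sd} fails for some $C$. Taking $A=\nu$, we find points $\sigma_\nu\in\Sigma_{j^\nu}$ with $|\sigma_\nu|\ge\nu$ and the following property. Let $\mathcal F_\nu$ be the set of indices that satisfy \eqref{eq:frozen} at $\sigma_\nu$. Then
\begin{equation}\label{eq:small}
|\wt\mu(\sigma)|<|\sigma_\nu|^{-\nu}
\end{equation}
whenever $\sigma\in\Sigma_j$, $|\sigma-\sigma_\nu|\le\nu\log|\sigma_\nu|$, and $j_l=j_l^\nu$ for all $l\in\mathcal F_\nu$.

Put $\Lambda_\nu=\min(\frac\nu4\log|\sigma_\nu|,\,|\sigma_\nu|)$ and $p_\nu=\lceil B\log|\sigma_\nu|\rceil$, where $B$ will be chosen below. Define
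\[
S_\nu(\sigma)=\gamma\Bigl(\frac{\sigma-\sigma_\nu}{p_\nu}\Bigr)^{2p_\nu}\prod_{l\in\mathcal F_\nu}\sinc^2\bigl(\pi(I_l(\sigma)-j_l^\nu)\bigr).
\]
The first factor is a peak function of the kind used by Ehrenpreis \cite{Ehr}. The product vanishes on the unwanted sheets.

At real points of $U_\nu$ we have $0\le S_\nu\le1$, and $S_\nu(\sigma_\nu)=1$. By \eqref{eq:lip}, $|S_\nu|\le e^{a\Lambda_\nu}$ on $U_\nu$, where $a=2+2\pi ra_0$ does not depend on $B$. Lemma \ref{lem:local} gives $R$, and Lemma \ref{lem:ineq} then gives $M$. Neither depends on $B$. Choose $M_0\ge1$ with $|\wt\mu|\le c(1+|\sigma|)^{M_0}$ on $\Sigma$, and fix $B=M+M_0$. The functions $u_\nu$ of Lemma \ref{lem:local} satisfy $|\wt u_\nu(\sigma_\nu)|\ge1-o(1)$.

Let $\sigma\in\Sigma_j$ and suppose that $(S_\nu h_\nu)(\epsilon\sigma)\ne0$. Then $|\sigma|\le2|\sigma_\nu|$, and $j_l=j_l^\nu$ for $l\in\mathcal F_\nu$. Choose $c_0$ so that $|\gamma|\le e^{-1}$ outside the real ball of radius $c_0$. There are two cases.
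\begin{itemize}
\item If $|\epsilon\sigma-\sigma_\nu|\ge c_0p_\nu$, then $S_\nu(\epsilon\sigma)\le|\sigma_\nu|^{-2B}$.
\item Otherwise $|\sigma-\sigma_\nu|\le|\epsilon\sigma-\sigma_\nu|\le\nu\log|\sigma_\nu|$ for large $\nu$, and \eqref{eq:small} applies.
\end{itemize}
Hence \eqref{eq:ineq}, with $u=u_\nu$ and $\sigma_0=\sigma_\nu$, gives
\[
1\le c\,|\sigma_\nu|^{2M}\bigl(|\sigma_\nu|^{M_0-2B}+|\sigma_\nu|^{-\nu}\bigr)+o(1).
\]
The right-hand side tends to $0$, a contradiction.
\end{proof}

For differential operators the criterion becomes arithmetic. Let $\|p\|$ denote the largest modulus of a coefficient of a polynomial $p$.

\begin{corollary}
Let $N$ be a Heisenberg group, so that $k=1$ and $b_l(\lambda)=|\lambda|$ for all $l$. For a polynomial $P$, put
\[
p_j^\pm(s)=P\bigl(\pm s,(2j_1+n_1)s,\dots,(2j_r+n_r)s\bigr).
\]
Then $P(-i\partial_t,L_1,\dots,L_r)$ is surjective on $\E(N)$ if and only if there are $c,M>0$ such that $\|p_j^\pm\|\ge c(1+|j|)^{-M}$ for all $j\in\N^r$ and both signs.
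\end{corollary}

\begin{proof}
The kernel of the operator has transform $P(-\lambda,\rho_1^2,\dots,\rho_r^2)$. For necessity, apply Definition \ref{def:sd} with $C=1$ at the points of $\Sigma_j$ where $\lambda=\pm(2|j|+A')$. If $A'$ is a large constant, all indices satisfy \eqref{eq:frozen}, and the bound follows.

For sufficiency, let $\sigma\in\Sigma_j$ be large. If $|\lambda|\ge1$, then $|j|\le|\sigma|^2$. Vary $\lambda$ along $\Sigma_j$ by a factor in $[1,1+1/|\sigma|]$. This moves $\sigma$ by a bounded distance. On the corresponding interval, the maximum of $|p_j^\pm|$ is at least $c|\sigma|^{-2\deg P}\|p_j^\pm\|$. If $|\lambda|<1$, no index satisfies \eqref{eq:frozen}. We then first move by a bounded distance to a point of $\Sigma$ with $\lambda=1$.
\end{proof}

For a real linear form $P$, this is the Diophantine condition that M\"uller and Ricci \cite{MR} found for local solvability.

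\section{Fundamental solutions}\label{sec:fund}

In this section we prove Theorem \ref{thm:fund}. Here $r=1$ and $b(\lambda)=|\lambda|$, and we omit the index $l$. In both parts, the required distribution is $\check\mu$ for the $\mu$ constructed below.

Let $\theta_\nu\ge2$ be integers. Choose $\sigma_\nu=(\lambda_\nu,\rho_\nu)\in\Sigma_{j_\nu}$ with $\rho_\nu=\theta_\nu|\lambda_\nu|$. Taking $j_\nu$ large, we arrange that $|\sigma_1|\ge100$, $|\sigma_{\nu+1}|\ge10|\sigma_\nu|$ and $\theta_\nu\le\log|\sigma_\nu|$.

Let $\Omega_\nu$ be the union of the real ball $|\sigma-\sigma_\nu|\le|\sigma_\nu|^{1/2}$ and its mirror image in $\rho=0$. Let $\chi_\nu$ be the convolution of the indicator function of $\Omega_\nu$ with $\gamma^2/\int\gamma^2$. The sets $\Omega_\nu$ are disjoint, so $\sum\chi_\nu\le1$. For numbers $0\le\varepsilon_\nu\le1$, put
\[
P_\nu=\frac{\rho^4-(2j_\nu+n)^2\,\lambda\cdot\lambda}{|\sigma_\nu|^4},\qquad
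F=1-\sum_\nu\chi_\nu+\sum_\nu\chi_\nu\,(P_\nu^2+\varepsilon_\nu).
\]
The coefficients of $P_\nu$ are bounded by $1$. Hence $F$ is polynomially bounded and has bandwidth $2$. It is also even in $\rho$. By Lemma \ref{lem:transfer}, there is a radial $\mu$ with $\wt\mu=F$ on $\Sigma$. It is supported in a ball $B_{R_0}$ that does not depend on our choices.

The definition of $F$ gives a constant $c_1$ such that the following hold for large $\nu$.
\begin{itemize}
\item[(1)] $F\ge1/2$ at distance at least $c_1$ from $\bigcup\Omega_\nu$.
\item[(2)] $F\ge\frac12\min(1,P_\nu^2+\varepsilon_\nu)$ within distance $c_1+1$ of $\Omega_\nu$.
\item[(3)] For every $M$, we have $F=P_\nu^2+\varepsilon_\nu+O(|\sigma_\nu|^{-M})$ where $|\sigma-\sigma_\nu|\le|\sigma_\nu|^{1/4}$.
\end{itemize}

At points of $\Sigma$ in region (2), we have $|\lambda|\ge1$ and $\rho/|\lambda|=\theta_\nu(1+o(1))$. On $\Sigma_j$,
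\[
P_\nu=\alpha_{j,\nu}\,\lambda\cdot\lambda,\qquad\alpha_{j,\nu}=\frac{(2j+n)^2-(2j_\nu+n)^2}{|\sigma_\nu|^4}.
\]
So in region (2) we have $F\ge\frac12|\sigma_\nu|^{-8}$ on every sheet other than $\Sigma_{j_\nu}$. A point of $\Sigma_{j_\nu}$ in this region lies within distance $|\lambda|/\rho\le1$ of $\Sigma_{j_\nu+1}$.

Consequently, for a given $C$, Definition \ref{def:sd} only has to be checked at points of $\Sigma_{j_\nu}$ in region (2) with $\rho\le C|\lambda|$. For large $\nu$, such points exist only if $\theta_\nu\le2C$.

\begin{proof}[Proof of Theorem \ref{thm:fund}(ii)]
Choose $R$ with $U\subset B_R$, and put $C=R+R_0+1$. Take $\varepsilon_\nu=0$ and a constant $\theta_\nu=\theta>2C$. By the preceding discussion, Proposition \ref{prop:apriori} applies. The Hahn--Banach theorem gives $E\in\D'(N)$ with $E(u*\mu)=u(0)$ for all $u\in\D(B_R)$. That is, $E*\check\mu=\delta_0$ in $U$.

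On the other hand, $P_\nu=0$ on $\Sigma_{j_\nu}$. So by (3), Definition \ref{def:sd} fails at the points $\sigma_\nu$ when $C$ is replaced by $\theta$. By Theorem \ref{thm:main}, $c_{\check\mu}$ is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fund}(i)]
Let $\theta_\nu$ take every integer value $\theta\ge2$ infinitely often, and put $\varepsilon_\nu=|\sigma_\nu|^{-\theta_\nu}$. If $\theta_\nu\le2C$, then $F\ge\frac12|\sigma_\nu|^{-2C}$ in region (2). Thus $\wt\mu$ is slowly decreasing on the fan, and $c_{\check\mu}$ is surjective on $\E(N)$.

Suppose that $E*\check\mu=\delta_0$. Let $w_\nu$ be given by Lemma \ref{lem:transfer} for $G=\gamma(\sigma-\sigma_\nu)^2$. These test functions are supported in a fixed ball. By \eqref{eq:sob}, there is $M_1$ with
\begin{equation}\label{eq:Ew}
|E(w_\nu)|\le c\,|\sigma_\nu|^{M_1}\quad\text{for all }\nu .
\end{equation}
Fix an integer $\theta>M_1+1$, and restrict to those $\nu$ with $\theta_\nu=\theta$.

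Put $\Lambda_\nu=|\sigma_\nu|^{1/4}$, and let $a_0$ be the constant in \eqref{eq:lip} for $C=\theta$. Define
\[
S_\nu(\sigma)=\gamma(\sigma-\sigma_\nu)^2\sum_{|j-j_\nu|\le a_0\Lambda_\nu}\frac{\sinc^2\bigl(\pi(I(\sigma)-j)\bigr)}{\alpha_{j,\nu}^2(\lambda\cdot\lambda)^2+\varepsilon_\nu}.
\]
For large $\nu$, the denominators have real part at least $\varepsilon_\nu$ on $U_\nu$. So $S_\nu$ is holomorphic near $U_\nu$, and $|S_\nu|\le e^{a\Lambda_\nu}$ with $a$ depending only on $\theta$. On $\Sigma\cap U_\nu$ exactly one term survives, and
\[
S_\nu=\frac{\gamma(\sigma-\sigma_\nu)^2}{P_\nu^2+\varepsilon_\nu}.
\]

Let $u_\nu$ be given by Lemma \ref{lem:local}. Since $\rho_\nu>\Lambda_\nu$, the reflected term vanishes on $\Sigma$, so $\wt u_\nu-S_\nu h_\nu$ is negligible. By (3) and the rapid decay of $\gamma$, the difference $\wt u_\nu F-\wt w_\nu$ is negligible on $\Sigma$. The supports of $u_\nu*\mu-w_\nu$ lie in a fixed compact set. So \eqref{eq:sob} shows that $u_\nu*\mu-w_\nu\to0$ in $\D(N)$. By \eqref{eq:Ew},
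\[
|u_\nu(0)|=|E(u_\nu*\mu)|\le c\,|\sigma_\nu|^{M_1}.
\]

Now $S_\nu h_\nu\ge0$ on $\Sigma$. On the set $\Sigma_{j_\nu}\cap\{|\sigma-\sigma_\nu|\le1\}$ it is at least $1/(4\varepsilon_\nu)$. This set contains the points of $\Sigma_{j_\nu}$ with $|\lambda-\lambda_\nu|\le1/(2\theta)$, so its $\Pl$-measure is bounded below. The inversion formula gives $|u_\nu(0)|\ge c|\sigma_\nu|^\theta$ for large $\nu$. This contradicts $\theta>M_1$.
\end{proof}

\section{Mean value operators}\label{sec:mean}

We keep the assumptions $r=1$ and $b(\lambda)=|\lambda|$, and prove Theorem \ref{thm:mean}. The statement about horizontal spheres is a special case of the following.

\begin{proposition}
If $\mu\in\E'(N)$ is radial and its support does not meet the centre $\{x=0\}$, then $c_\mu$ is not surjective on $\E(N)$.
\end{proposition}

\begin{proof}
On $\Sigma_0$ we have $\varphi_\sigma=e^{i\lambda\cdot t-|\lambda||x|^2/4}$. So $\wt\mu$ decays exponentially on this sheet. Outside a bounded set, the sheet lies in the cone $\rho\le|\lambda|$. Hence Definition \ref{def:sd} fails for $C=1$.
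\end{proof}

Let $\beta_\tau$ be the uniform probability measure on the horizontal ball of radius $\tau$. For $\sigma\in\Sigma_j$, let $\psi$ be the solution of \eqref{eq:ode}, and put
\[
\Psi(y)=\int_0^y\psi(z)z^{2n-1}\,dz .
\]

\begin{lemma}\label{lem:lower}
There is $M$ such that $|\Psi(\tau)|+|\psi(\tau)|+|\psi'(\tau)|\ge|\sigma|^{-M}$ for all large $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Put $V=\rho^2-|\lambda|^2y^2/4$ and $E=\psi'^2+V\psi^2$. Then
\begin{equation}\label{eq:energy}
E'=-\frac{4n-2}{y}\,\psi'^2-\frac{|\lambda|^2y}{2}\,\psi^2 .
\end{equation}
Since $E\le\psi'^2+\rho^2\psi^2$, it suffices to bound $E(\tau)$ or $|\Psi(\tau)|$ from below by a power of $|\sigma|$.

Suppose first that $\rho\ge\tau|\lambda|$. Then $3\rho^2/4\le V\le\rho^2$ on $[0,\tau]$, and by \eqref{eq:energy} the function $y^{4n-2}E$ is nondecreasing there. From \eqref{eq:ode} and $|\psi|\le1$ we get $|\psi'(y)|\le\rho^2y/2$, so $\psi(1/\rho)\ge3/4$. Hence $E(\tau)\ge c\rho^{4-4n}$.

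Suppose next that $\rho\le\tau|\lambda|$. Then $|\lambda|$ is comparable to $|\sigma|$, and $j\le\tau^2|\lambda|$. As $E$ vanishes at infinity, \eqref{eq:energy} gives
\[
\int_\tau^\infty\psi^2y\,dy\le\frac{2E(\tau)}{|\lambda|^2}.
\]
The functions $\ell_j^n$ are orthogonal and of bounded norm in $L^2(u^{n-1}du)$. In the corresponding orthonormal basis, multiplication by $u$ is tridiagonal with entries $O(j+1)$. Therefore
\[
\int_0^\infty\psi^2y^{8n-1}\,dy=\frac{c}{|\lambda|^{4n}}\int_0^\infty\ell_j^n(u)^2u^{4n-1}\,du\le\frac{c\,(j+1)^{3n}}{|\lambda|^{4n}}\le c .
\]
H\"older's inequality now gives
\begin{align*}
|\Psi(\infty)-\Psi(\tau)|&\le\Bigl(\int_\tau^\infty\psi^2y\,dy\Bigr)^{1/4}\Bigl(\int_\tau^\infty\psi^2y^{8n-1}\,dy\Bigr)^{1/4}\Bigl(\int_\tau^\infty\frac{dy}{y^2}\Bigr)^{1/2}\\
&\le c\,E(\tau)^{1/4}.
\end{align*}
Integrating \eqref{eq:gen} against $u^{n-1}du$ yields $\int_0^\infty\ell_j^n(u)u^{n-1}du=(-1)^j2^n\Gamma(n)$. So $|\Psi(\infty)|=2^{2n-1}\Gamma(n)|\lambda|^{-n}$. It follows that $|\Psi(\tau)|\ge c|\lambda|^{-n}$ or $E(\tau)\ge c|\lambda|^{-4n}$.
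\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:mean}]
Let $\sigma\in\Sigma$ be large. For $1\le s\le1+1/|\sigma|$, the point $\sigma_s=(s^2\lambda,s\rho)$ lies on the same sheet as $\sigma$, at distance at most $3$. By scaling,
\[
\wt\beta_\tau(\sigma_s)=2n\,(s\tau)^{-2n}\,\Psi(s\tau).
\]
Put $f(z)=\Psi(\tau+\tau z/|\sigma|)$ for $0\le z\le1$. By \eqref{eq:ode}, $f$ solves an equation $f'''+a_1f''+a_2f'=0$ whose coefficients are bounded independently of $\sigma$. The interpolation inequality
\[
\|f'\|_\infty+\|f''\|_\infty\le\varepsilon\|f'''\|_\infty+c_\varepsilon\|f\|_\infty
\]
then gives $|f(0)|+|f'(0)|+|f''(0)|\le c\|f\|_\infty$. By Lemma \ref{lem:lower}, $\|f\|_\infty\ge c|\sigma|^{-M-2}$. Thus $\wt\beta_\tau$ is slowly decreasing on the fan, and $c_{\beta_\tau}$ is surjective by Theorem \ref{thm:main}.

Finally, the uniform measure on $B_\tau$ is $\beta_\tau*\omega$, where $\omega$ is the uniform measure on $\{x=0,\ |t|\le\tau^2\}$. Since $\omega$ is supported in the centre, $c_\omega$ is a Euclidean convolution operator on $\R^{2n+k}$. Its symbol is a multiple of $|\lambda|^{-k/2}J_{k/2}(\tau^2|\lambda|)$, where $J_{k/2}$ is the Bessel function. By the Bessel asymptotics, this symbol satisfies Theorem \ref{thm:ehr}(d). So $c_\omega$ is surjective, and so is $c_\omega\circ c_{\beta_\tau}$.
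\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} F. Astengo, B. Di Blasio, F. Ricci, Paley--Wiener theorems for the $U(n)$-spherical transform on the Heisenberg group, \textit{Ann. Mat. Pura Appl.} \textbf{194} (2015), 1751--1774.

\bibitem{BDR} C. Benson, A. H. Dooley, G. Ratcliff, Fundamental solutions for powers of the Heisenberg sub-Laplacian, \textit{Illinois J. Math.} \textbf{37} (1993), 455--476.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \textit{J. Differential Geom.} \textbf{17} (1982), 15--53.

\bibitem{CGK} J. Christensen, F. Gonzalez, T. Kakehi, Surjectivity of mean value operators on noncompact symmetric spaces, \textit{J. Funct. Anal.} \textbf{272} (2017), 3610--3646.

\bibitem{DR} E. Damek, F. Ricci, Harmonic analysis on solvable extensions of $H$-type groups, \textit{J. Geom. Anal.} \textbf{2} (1992), 213--248.

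\bibitem{Ehr} L. Ehrenpreis, Solution of some problems of division. IV. Invertible and elliptic operators, \textit{Amer. J. Math.} \textbf{82} (1960), 522--588.

\bibitem{GWK} F. Gonzalez, J. Wang, T. Kakehi, Surjectivity of convolution operators on noncompact symmetric spaces, \textit{J. Funct. Anal.} \textbf{280}, no. 2 (2021).

\bibitem{Gor} P. Gorelli, Fundamental solutions for translation and rotation invariant differential operators on the Heisenberg group, \textit{Colloq. Math.} \textbf{83} (2000), 183--200.

\bibitem{Hel} S. Helgason, \textit{The Radon Transform}, second edition, Birkh\"auser, Boston, 1999.

\bibitem{Hor62} L. H\"ormander, On the range of convolution operators, \textit{Ann. of Math.} \textbf{76} (1962), 148--170.

\bibitem{HorII} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators II}, Springer, Berlin, 1983.

\bibitem{HR} A. Hulanicki, F. Ricci, A Tauberian theorem and tangential convergence for bounded harmonic functions on balls in $\C^n$, \textit{Invent. Math.} \textbf{62} (1980), 325--331.

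\bibitem{MV} R. Meise, D. Vogt, \textit{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{Mel} R. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, in: \textit{Hyperbolic Equations and Related Topics} (Katata/Kyoto, 1984), Academic Press, Boston, 1986, 181--192.

\bibitem{MR} D. M\"uller, F. Ricci, Analysis of second order differential operators on Heisenberg groups. II, \textit{J. Funct. Anal.} \textbf{108} (1992), 296--346.

\bibitem{NSY} E. K. Narayanan, P. K. Sanjay, K. T. Yasser, Injectivity of spherical means on $H$-type groups, arXiv:2109.14963.

\bibitem{NT} E. K. Narayanan, S. Thangavelu, A spectral Paley--Wiener theorem for the Heisenberg group and a support theorem for the twisted spherical means on $\C^n$, \textit{Ann. Inst. Fourier} \textbf{56} (2006), 459--473.

\bibitem{Th} S. Thangavelu, \textit{Harmonic Analysis on the Heisenberg Group}, Birkh\"auser, Boston, 1998.

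\bibitem{VV} V. V. Volchkov, Vit. V. Volchkov, \textit{Harmonic Analysis of Mean Periodic Functions on Symmetric Spaces and the Heisenberg Group}, Springer, London, 2009.

\end{thebibliography}

\end{document}
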